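# Laurent phenomenon algebras from surfaces with arbitrary laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that a marked surface of rank n, orientable or not, defines a Laurent phenomenon (LP) algebra once it is equipped with n special laminations. We remove this hypothesis. We describe an LP algebra of the surface for every multi-lamination, including the empty one, apart from explicit resonant cases on thirteen small surfaces, where the description fails. At a puncture that no lamination reaches, the notched arcs are replaced by one new cluster variable, the length of the horocycle. We deduce a necessary and sufficient condition for flips to be LP mutations, show that one lamination always suffices, and compute the class group of the upper algebra in the non-resonant case.

## 1. Introduction

### 1.1 Previous results

Let (S,M) be a marked surface of rank n with a multi-lamination **L** = (L₁,…,Lₘ), m ≥ 0. Building on [FST, FT, DP], Wilson [W2] attaches to each quasi-triangulation T a seed Σ_T. It consists of the laminated lambda lengths x_γ and exchange polynomials F_γ, for γ ∈ T. The x_γ generate the quasi-cluster algebra A(S,M,**L**). Flips are known to be mutations in the sense of Lam and Pylyavskyy [LP] in the following cases.

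* The surface is unpunctured and **L** is empty [W1]. There are five exceptions if the boundary variables are set to 1.
* The surface is arbitrary and **L** is a *principal* lamination, so that m = n. This is the Main Theorem of [W2]. For orientable surfaces see also [LP, §4].

The proof in [W2] uses a sufficient condition involving all quasi-triangulations, (F4) below, which is verified there by a full-rank argument. For arbitrary **L**, Wilson later proved Laurent positivity [W3], but this does not give an LP structure. I know of no earlier classification of the **L** for which flips are LP mutations, and of no general description of the LP algebra when they are not.

Class groups are known for acyclic cluster algebras [GELS] and for full-rank upper cluster algebras [CKQ, Po]. For Banff cluster algebras they can be computed by an algorithm [PS]. The algebras below need not belong to any of these classes.

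### 1.2 Definitions

The surface S is compact and connected. As in [W2], we exclude the unpunctured monogon, digon and triangle, the once-punctured monogon, the Möbius strip M₁ with one marked point, spheres with at most three punctures, projective planes with at most two, and the once-punctured Klein bottle. On a closed once-punctured surface we use only plain arcs. Arcs cutting out a once-punctured monogon or an M₁ are not counted as quasi-arcs.

Fix a set B of boundary segments that carry variables, and put x_b = 1 for the others. In [W2] all segments carry variables. We assume B ≠ ∅ for the square, the once-punctured digon and the Möbius strip M₂ with two boundary points. The coefficient ring is R = ℤ[q₁,…,qₘ, x_b (b ∈ B)], and K is the ambient field.

**Weights.** At a puncture p, choose a direction of rotation. Let w_p ∈ ℤᵐ count, for each Lᵢ, the ends spiralling into p in that direction minus those spiralling in the other. All ends of one lamination at p spiral the same way, so w_p = 0 exactly when no curve spirals into p. Call p **bare** if w_p = 0 and |M| ≥ 2. Let P be the set of bare punctures.

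If a boundary component C has an even number of segments, colour them alternately + and −. Let w_C ∈ ℤᵐ count the ends on + segments minus the ends on − segments.

**Resonance.** Call the surface **exceptional** if B = ∅, every boundary component has an even number of marked points, and its ideal triangulations have exactly four triangles. There are thirteen such surfaces, listed in §3. When all boundary segments carry variables, only the five closed ones remain:

* the sphere with four punctures;
* the projective plane with three;
* the torus and the Klein bottle with two;
* the connected sum N₃ of three projective planes with one.

Call **L** **resonant** if the surface is exceptional and

$$\sum_h \varepsilon_h w_h=0\quad\text{for some signs }\varepsilon_h=\pm1,$$

where h runs over the punctures and boundary components.

**Seeds.** At a puncture p, a quasi-triangulation T is *plain*, *notched* or *mixed*. Mixed means that exactly two arcs r, r̄ end at p, and that they differ only in the notch of r̄ at p. Call T **admissible** if it is plain or mixed at every bare puncture.

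For p ∈ P let x_p be the length of the horocycle at p. We show in §4 that x_r̄ = x_r x_p. For admissible T, form T̂ by replacing r̄ with the symbol p at each mixed p ∈ P. The seed Σ̂_T has cluster (xᵢ) for i ∈ T̂. Its exchange polynomials are those of Σ_T, rewritten in these variables, with F_p := F_r̄. If T is plain at all bare punctures, then Σ̂_T = Σ_T.

### 1.3 New results

**Theorem A.** *Let **L** be any non-resonant multi-lamination.*

1. *The Σ̂_T, for T admissible, are exactly the seeds of one LP algebra. As a ring it is A(S,M,**L**)[x_p : p ∈ P].*
2. *Mutations are flips, except inside a once-punctured digon around a bare puncture p. If r, s are the radii of this digon, plain at p, the three configurations {r,s}, {r,p}, {s,p} are pairwise related by mutation, and x_r x_s x_p = F_r.*
3. *The map i ↦ xᵢ is a bijection from P ⊔ {quasi-arcs with no notch at a point of P} onto the set of cluster variables. So the cluster complex is the complex with facets T̂.*

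*For every resonant **L**, statement 2 is false.*

Let Λ_T = R[x_γ^{±1} : γ ∈ T], and let U = ⋂ Λ_T, taken over all quasi-triangulations, be the upper quasi-cluster algebra.

**Theorem B.** *For any **L**, the following are equivalent.*

* (i) *The Σ_T are LP seeds and every flip is an LP mutation.*
* (ii) *U is a unique factorisation domain.*
* (iii) ***L** is non-resonant and no puncture is bare.*

*Moreover, for every non-resonant **L**, the ring U is a Krull domain with class group ℤ^{|P|}.*

Statement (i) is the conclusion of Wilson's Main Theorem, so (iii) is its exact range of validity.

**Corollary C.** *The least number of laminations for which (i) can hold is 0 if the surface is non-exceptional and is either unpunctured or closed with one puncture. In every other case it is 1.*

**Example.** Take the once-punctured triangle with no coefficients. Two radii r, s and a chord c give F_r = F_s = 1 + x_c and F_c = x_r + x_s, a seed that appears in [LP, §3]. Mutation at s produces x_p = (1+x_c)/(x_r x_s) and changes F_c to 1 + x_r²x_p. By Theorem A this LP algebra has 7 variables and 10 clusters. The cluster algebra has 9 and 14.

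## 2. The facts we use

Numbering refers to the arXiv version of [W2].

**(F1)** [W2, Props. 3.11, 3.14, Thm. 5.44]. Each γ ∈ T has a unique flip γ′, and the flip graph is connected. The x_γ (γ ∈ T), x_b and qᵢ are free positive coordinates on the laminated Teichmüller space. At q = 1 the x_γ are ordinary lambda lengths. For a one-sided curve of length l this means 2 sinh(l/2).

**(F2)** [W2, §§3, 5.1, 6.1]. An ideal triangulation Δ = Δ(T) is obtained from T as follows.

* At each mixed puncture, replace r̄ by the loop ℓ enclosing r. Put x_ℓ = x_r x_r̄.
* Each one-sided curve α ∈ T crosses exactly one arc β ∈ T. Replace α by the loop α\* bounding the M₁ that contains α and β. Put x_{α\*} = x_α x_β.
* Forget the tags. The other edges keep their variables.

The letter β always denotes such an arc. The edges r and β are the only ones that occur twice in one triangle. Call the other arcs of Δ **regular**. To each γ ∈ T not of type β we attach a regular edge: e(r) = e(r̄) = ℓ, e(α) = α\*, and e(γ) = γ otherwise.

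If p has valence 1 or 2 in Δ, exactly two arcs of T end at p. We call them the **digon pair** at p. They lie in a once-punctured digon, and flips inside it run through the cycle

{r,s}, {r,r̄}, {r̄,s̄}, {s,s̄}.

An arc lies in at most one digon pair, because the thrice-punctured sphere is excluded. Every puncture meets at least two arcs of T. So a flip can change the type of p only to or from mixed, and only if it flips a member of a digon pair at p.

**(F3)** [W2, §5.1, Prop. 6.6, Lemma 6.7, Rem. 6.8]. Lift Δ and **L** to the oriented double cover S̃, whose deck transformation σ reverses orientation. Let ẽ be a lift of a regular edge, and let a, b, c, d be the sides of its quadrilateral in the standard cyclic order. Put

$$X_{\tilde e}=q^{\,\mathrm{sh}(\tilde e)}\,\frac{x_ax_c}{x_bx_d}.$$

Here sh(ẽ) ∈ ℤᵐ lists the shear coordinates of the full preimages of the Lᵢ, and both lifts of an edge carry the same variable. Changing the lift inverts X_ẽ.

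For γ not of type β, let X_γ be this monomial for e(γ). It is computed after reversing the spirals at the notched punctures of T, and also at p if γ is the plain radius r of a mixed puncture p. Then x_γ x_γ′ = F_γ, where F_γ is the numerator of 1 + X_γ in lowest terms.

For a pair α, β, let a, b be the other two sides of the triangle outside α\*. Then

$$x_\beta x_{\beta'}=F_\beta/x_\alpha^2,\qquad F_\beta=\kappa_1F_\alpha^2+\kappa_2\,x_ax_b\,x_\alpha^2, \tag{1}$$

where κ₁ and κ₂ are coprime monomials in q.

The sides r, r cancel from X_ℓ, and the sides β, β cancel from X_{α\*}. So x_r, x_r̄ and x_β enter exchange polynomials only through x_ℓ and x_{α\*}, and no F_γ involves x_γ.

**(F4)** [W2, Thm. 6.13]. Let all boundary segments carry variables. Suppose that every Σ_T is an LP seed with pairwise distinct exchange polynomials. Then flips are LP mutations. By [LP, Thm. 5.1], every x_γ then lies in every Λ_T.

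## 3. When two exchange polynomials coincide

We use the standard description of shear coordinates. Orient a curve of a lamination on S̃. In its j-th triangle it cuts off a corner at a marked point A_j. Put η_j = +1 if this corner is on its left and η_j = −1 otherwise. The crossing between triangles j and j+1 contributes

$$(\eta_j-\eta_{j+1})/2 \tag{2}$$

to the shear coordinate of the edge crossed. The overall sign convention plays no role.

Let u be a function on the marked points of S̃ with u∘σ = −u, taking opposite values at the two ends of each boundary segment. Given an end z of a curve, lift it to S̃ and travel from z into the curve.

* If z lies on a boundary segment, let ⟨u,z⟩ be the value of u at the left endpoint of that segment.
* If z spirals into p̃, let ⟨u,z⟩ = u(p̃) when p̃ is on the left and −u(p̃) when it is on the right.

This does not depend on the lift. Summing over the ends of each Lᵢ gives a vector ⟨u,**L**⟩ ∈ ℤᵐ.

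The next lemma adapts the familiar description of the kernel of a surface exchange matrix; compare [FST, §14].

**Lemma 1.** *Let ẽ, f̃ be lifts of distinct regular edges. Define v to be 1 on ẽ and f̃, −1 on σẽ and σf̃, and 0 on all other arcs and boundary segments. Then X_ẽ X_f̃ involves only q if and only if there is a rational-valued function u as above such that*

* *v(g) = u(g₋) + u(g₊) for each edge g with endpoints g₋, g₊;*
* *u vanishes at the endpoints of the lifts of segments in B.*

*In that case X_ẽ X_f̃ = q^{⟨u,**L**⟩}.*

*Proof.* In each positively oriented triangle A₁A₂A₃ there are unique corner values u₁, u₂, u₃ with v(AᵢA_j) = uᵢ + u_j. They change sign under σ. Let g be an edge with a lift g̃. Up to sign, the exponent of x_g in X_ẽ X_f̃ is

$$\sum\big(v(A_2A_3)-v(A_3A_1)\big)=\sum(u_2-u_1),$$

summed over the occurrences of g̃ as a side A₁A₂ of a triangle.

An arc has two such occurrences, with opposite directions, and u₁ + u₂ = v(g̃) in both. So its exponent vanishes exactly when the corner values agree across g̃ at both ends. For g ∈ B there is one occurrence and u₁ + u₂ = 0, so the exponent vanishes exactly when u₁ = u₂ = 0. This proves the equivalence.

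The exponent of q is ½ Σ v(g) sh(g), summed over the arcs of S̃. Every curve of **L** has two lifts, which contribute equally, so we may sum over one lift of each curve and drop the ½. If g is the edge between triangles j and j+1, then

$$v(g)\,\frac{\eta_j-\eta_{j+1}}2=\eta_ju(A_j)-\eta_{j+1}u(A_{j+1}).$$

Indeed, if the signs agree then A_j = A_{j+1}, and otherwise A_j and A_{j+1} are the two ends of g. The sum along the curve telescopes. It is 0 for a closed curve and ⟨u,z⟩ + ⟨u,z′⟩ for a curve with ends z, z′. ∎

**Proposition 2.** *Let T be a quasi-triangulation.*

1. *Each F_γ is irreducible, is not an integer, and has no monomial factor.*
2. *The two members of a digon pair at p have the same exchange polynomial if and only if p is bare.*
3. *If two other distinct members of T have the same exchange polynomial, then **L** is resonant.*

*Proof.* (1) First, x_a x_c/(x_b x_d) ≠ 1 for every regular edge. Otherwise each side of the quadrilateral is either a boundary segment outside B or is glued to an adjacent side. Then B = ∅, and S is a quadrilateral with zero, one or two pairs of adjacent sides glued. This gives the square, the once-punctured digon, M₂, the thrice-punctured sphere, the twice-punctured projective plane or the once-punctured Klein bottle. All of these are excluded.

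So some exponent in X_γ is ±1 or ±2. Hence X_γ is y or y² for a primitive Laurent monomial y. A monomial change of variables makes y a coordinate, and 1 + y and 1 + y² are irreducible over ℤ. Since F_γ has no monomial factor, it is irreducible.

By (1), F_β = G + Hx_α² with G, H coprime and free of x_α. The ratio −G/H is negative at positive points, so it is not a square. Thus F_β is irreducible too.

(2) Suppose p is mixed. Reversing the spirals at p changes the curves only inside the self-folded triangle. For each spiralling end, it reverses the sign η of the first corner after the last crossing of ℓ. By (2), X_r/X_r̄ = q^{±w_p}.

Suppose p has valence 2. Choose lifts of the two radii that end at the same lift p̃. Apply Lemma 1 with u(p̃) = 1, u(σp̃) = −1 and u = 0 elsewhere. It gives X_r X_s = q^{±w_p}.

Two binomials F_γ, F_δ are equal exactly when X_γ = X_δ^{±1}. The x-part of X_r is nontrivial, so in both cases equality holds exactly when w_p = 0. A digon pair exists only if |M| ≥ 2.

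(3) Setting all variables to 1 gives 5 for F_β and 2 for a binomial, so these differ. Suppose F_{β₁} = F_{β₂} with β₁ ≠ β₂. Then x_{α₂} occurs in F_{β₁}, so α₂\* is one of the sides a, b in (1). Then x_{β₂} occurs in F_{β₁} = F_{β₂}, which is impossible.

It remains to treat binomials F_γ = F_δ for which e = e(γ) and f = e(δ) are distinct. Reversing spirals at a mixed puncture affects no regular edge other than its own loop. So X_γ and X_δ can be computed from one multi-lamination, obtained from **L** by reversing the spirals at some punctures. This changes some of the w_p by a sign, which does not affect resonance.

Choose lifts with X_ẽ X_f̃ = 1, and take u from Lemma 1. The values of 2u are integers, and u(g₋) + u(g₊) is an integer on each edge. Since S is connected, either all values of u lie in ℤ or all lie in ½ + ℤ. The sum of v over the sides of a triangle is 2(u₁+u₂+u₃). Each of e, f occurs at most once in any triangle.

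*Integer case.* Each triangle contains both of e, f or neither. So e and f are sides of the same two triangles. The variable x_f does not occur in X_f̃, so it cancels in X_ẽ. Thus f occupies two adjacent sides of the quadrilateral of e.

Gluing these sides gives a once-punctured digon or a Möbius strip. In the Möbius strip, e occupies two opposite sides of the quadrilateral of f. Then x_e occurs in X_f̃ but not in X_ẽ, which is impossible. So {γ,δ} is a digon pair, contrary to assumption.

*Half-integer case.* Each triangle contains exactly one of e, f. So there are four triangles, and u = ±½ everywhere. As u never vanishes, B = ∅. As u alternates along the boundary, each boundary component has an even number of marked points. So the surface is exceptional, and by the definition of the weights

$$X_{\tilde e}X_{\tilde f}=q^{\frac12\sum_h\varepsilon_hw_h}, \tag{3}$$

where the sign ε_h is determined by the values of u over h. The left side is 1, so **L** is resonant. ∎

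**Proposition 3.** *If **L** is resonant, there is an admissible T with no mixed puncture that contains distinct arcs γ, δ, not forming a digon pair, with F_γ = F_δ.*

*Proof.* The number of triangles is

2·#(punctures) + #(boundary marked points) − 2χ(S).

For an exceptional surface this forces χ(S) ≥ −1, and the possibilities are the thirteen in the table below.

Take two copies of a quadrilateral with sides 1, 2, 3, 4 in cyclic order. For each i, glue the two sides labelled i by the identity (s), glue them with a reversal (t), or leave them free (–). The result is orientable unless both s and t occur. Counting vertices identifies it as follows.

| Gluing | Surface | Punctures | Boundary marked points |
|---|---|---|---|
| s s s s | sphere | 4 | 0 |
| s s s t | projective plane | 3 | 0 |
| t t t t | torus | 2 | 0 |
| s s t t | Klein bottle | 2 | 0 |
| s t t t | N₃ | 1 | 0 |
| s – – – | disc | 0 | 6 |
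| s s – – | disc | 1 | 4 |
| s s s – | disc | 2 | 2 |
| s – s – | annulus | 0 | 2 + 2 |
| s t – – | Möbius strip | 0 | 4 |
| s s t – | Möbius strip | 1 | 2 |
| t t t – | one-holed torus | 0 | 2 |
| s t t – | one-holed Klein bottle | 0 | 2 |

Draw a diagonal γ in one quadrilateral and a diagonal δ in the other. No triangle has two sides glued together, so this is a quasi-triangulation with no mixed puncture. The diagonals share no triangle, and both have x-part (x₁x₃/x₂x₄)^{±1}. So Lemma 1 applies, we are in the half-integer case, and (3) holds for some signs ε.

Notching all arcs at p reverses ε_p. On the annulus, a homeomorphism that rotates one boundary component by one marked point reverses the sign of that component. The other twelve surfaces have at most one boundary component. Hence every sign pattern occurs, up to an overall sign. The sign at a bare puncture does not matter, so we never need to notch there. The surface N₃ has only one sign and needs no notching. A pattern with Σ ε_h w_h = 0 gives F_γ = F_δ. ∎

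## 4. The Laurent property and horocycles

**Lemma 4.** *Every surface has a single lamination L₀ that is non-resonant and has w_p ≠ 0 at every puncture.*

*Proof.* Take an ideal triangulation. Choose a direction around each puncture and along each boundary component. Push the ends of each arc e in these directions, so that they spiral into the puncture or land on the next boundary segment. This gives pairwise disjoint curves c_e that are allowed in a lamination. Let L₀ consist of k_e > 0 parallel copies of each c_e. Then every w_p is nonzero.

Suppose the surface is exceptional, and fix signs ε. Then

$$\sum_h\varepsilon_hw_h=\sum_ek_e\big(\varphi(e_-)+\varphi(e_+)\big)$$

for a function φ: M → {±1} that alternates along the boundary. Any triangle has a side with equal values of φ at its two ends, and this side must be an arc. So the right side is a nonzero linear form in the k_e. Choose the k_e outside the finitely many resulting hyperplanes. ∎

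Let p ∈ P. No curve ends at p, so the boundary condition that defines the laminated Teichmüller space [W2, §5.4] makes p a cusp. For the same reason, transverse measures do not depend on tags at p.

A notched end is measured to the conjugate horocycle. This has length 1/x_p, so it lies at signed distance 2 log x_p further into the cusp. If γ has n_p(γ) plain ends at p, and γ̄ is obtained by notching them, it follows that

$$x_{\bar\gamma}=x_p^{\,n_p(\gamma)}\,x_\gamma. \tag{4}$$

Some arc joins p to another marked point, so x_p ∈ K.

Replacing the horocycle at p by its conjugate induces an R-automorphism τ_p of K. It switches all tags at p, inverts x_p, and fixes x_{p′} for p′ ≠ p. The τ_p are commuting involutions.

**Lemma 5.** *For any **L**, every x_γ lies in every Λ_T. If T is admissible, then also x_p ∈ Λ_T for all p ∈ P.*

The first statement also follows from [W3] for non-orientable surfaces, and is classical for orientable ones.

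*Proof.* Add the lamination L₀ of Lemma 4 to **L**, and give all boundary segments variables. The result is non-resonant and has no bare puncture. By Proposition 2, (F4) applies and gives the Laurent property. Now set the added variables to 1. The exchange relations are subtraction-free and specialise to the original ones, so the first statement follows.

If T is admissible, it contains an arc γ with one or two plain ends at p. By (4), x_p or x_p² lies in Λ_T. This ring is integrally closed in K, so x_p ∈ Λ_T. ∎

## 5. Recognising LP mutations

We restate the definitions of [LP, §2] in terms of valuations. An LP seed Σ consists of a cluster x₁,…,xₙ and irreducible polynomials Fᵢ ∈ R[x₁,…,xₙ]. No Fᵢ is divisible by a cluster variable, and Fᵢ does not involve xᵢ. Let Λ be the Laurent ring of the cluster, and put

$$C_j=R[x_i^{\pm1}:i\ne j],\qquad \Lambda_j=C_j\big[(F_j/x_j)^{\pm1}\big].$$

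The element F_j is prime in Λ_j. Let ν_j be the corresponding valuation of K, so that ν_j(xᵢ) = δᵢⱼ. The normalised exchange polynomial is

$$\hat F_k=F_k\prod_{j\ne k}x_j^{-\nu_j(F_k)}.$$

The mutation μ_k replaces x_k by x_k′ = F̂_k/x_k, so the new cluster has Laurent ring Λ_k. Polynomials that do not involve x_k are unchanged.

If F_j involves x_k, then Z = F̂_k|_{x_j=0} is defined and nonzero. One substitutes x_k ← Z/x_k′ in F_j, removes all common factors with Z, and multiplies by the Laurent monomial that gives a polynomial divisible by no cluster variable. The result is again an LP seed [LP, Prop. 2.15]. Exchange polynomials are defined up to sign, and we take ours with positive coefficients.

**Lemma 6.** *Let Σ, Σ′ be LP seeds with xᵢ′ = xᵢ for i ≠ k, x_k′ = F̂_k/x_k and F_k′ = F_k. Suppose that F̂_j′/x_j ∈ Λ_j for every j ≠ k. Then Σ′ = μ_kΣ.*

*Proof.* Fix j ≠ k. Write ν = ν_j, and let F_j″ be the j-th polynomial of μ_kΣ. Put C = R[xᵢ^{±1} : i ≠ j,k], so that C_j′ = C[(x_k′)^{±1}].

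By the definition of F̂_k we have ν(x_k′) = 0. So 𝔭 = {f ∈ C_j′ : ν(f) > 0} is a prime ideal. The hypothesis gives F_j′ ∈ 𝔭. It suffices to prove that 𝔭 is generated by F_j″. For then the irreducible elements F_j′ and F_j″ are associate in C_j′, and since neither is divisible by a cluster variable, they agree up to sign.

*Suppose F_j does not involve x_k.* Then F_j″ = F_j ∈ C. The element F̂_k lies in C[(F_j/x_j)^{±1}] and has valuation 0. The ring Λ_j is a Laurent polynomial ring in x_k over that ring. Hence, for c_s ∈ C,

$$\nu\Big(\sum_s c_s (x_k')^{s}\Big)=\nu\Big(\sum_s c_s\hat F_k^{\,s}x_k^{-s}\Big)=\min_s\nu(c_s).$$

So 𝔭 = (F_j).

*Suppose F_j involves x_k.* Then F_j divides no nonzero element of C, so 𝔭 ∩ C = 0 and 𝔭 has height at most one. Modulo the maximal ideal of ν we have x_j ≡ 0, hence x_k ≡ Z/x_k′. So the substituted polynomial is congruent to F_j and has positive valuation. The remaining two steps divide by an element of C and multiply by a unit of C_j′, and neither changes the valuation. Thus the prime element F_j″ lies in 𝔭 and generates it. ∎

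## 6. Proof of Theorem A

Assume that **L** is non-resonant. Let T be admissible. We also speak of digon pairs in T̂, with p in place of r̄. Call a digon pair *bare* if its puncture is bare.

**Step 1: Σ̂_T is an LP seed.** By (4), passing from T to T̂ is an invertible monomial change of variables, so the Laurent ring is still Λ_T. In the exchange polynomials it only replaces x_ℓ = x_r x_r̄ by x_r² x_p. This creates no monomial factor, so the polynomials remain irreducible. Neither F_r nor F_p involves x_ℓ, so no Fᵢ involves xᵢ.

**Step 2: normalisation.** We compute ν_j(F_k) for j ≠ k.

* If x_j does not occur in F_k, then ν_j(F_k) is 1 when F_j = F_k and 0 otherwise. By Proposition 2, the value 1 occurs exactly for bare digon pairs.
* If x_j occurs in F_k and (j,k) is not a pair (α,β) as in (1), then F_k|_{x_j=0} is a monomial. So ν_j(F_k) = 0.
* For a pair (α,β), put z = F_α/x_α. Then F_β = F_α²(κ₁ + κ₂x_a x_b z⁻²), so ν_α(F_β) = 2.

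Therefore

$$\hat F_k=\begin{cases}F_k/x_j&\text{if }\{j,k\}\text{ is a bare digon pair},\\ F_\beta/x_\alpha^2&\text{if }k=\beta,\\ F_k&\text{otherwise.}\end{cases} \tag{5}$$

**Step 3: mutation.** For k ∈ T̂ we define a *move* to an admissible T′.

If k is not in a bare digon pair, let T′ be the flip of T at k. By (F2), no bare puncture changes type, and k′ is not in a bare digon pair of T′. So T′ is admissible and T̂′ is obtained from T̂ by replacing k with k′. By (F3) and (5), x_k x_k′ = F̂_k.

Now let k lie in a digon pair at p ∈ P. Keep all quasi-arcs outside the digon fixed. The admissible configurations inside it are {r,s}, {r,r̄} and {s,s̄}, which become {r,s}, {r,p} and {s,p}.

In each configuration the two polynomials are equal, by Proposition 2. The first configuration is a flip of each of the others, so all three have the same polynomial F. The flip relation x_s x_r̄ = F and (4) give

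$$x_r\,x_s\,x_p=F.$$

The move replaces k by the missing element k′ of {r,s,p}. By (5), again x_k x_k′ = F̂_k.

Moves are involutions, so F̂_k is the same on both sides of a move, and hence so is F_k. For j ≠ k, the element F̂_j′/x_j is the variable produced by a move from T′. The ring Λ_j equals Λ_{T″}, where T″ is obtained from T by the move at j. By Lemma 5, F̂_j′/x_j ∈ Λ_j. Lemma 6 now gives

$$\mu_k\hat\Sigma_T=\hat\Sigma_{T'}.$$

**Step 4: connectedness.** For any quasi-triangulation T, let T⁺ be obtained by switching the tags at its notched bare punctures. Then T⁺ is admissible.

Let T and T′ differ by a flip. No puncture is notched in one and plain in the other, and switching tags at a mixed puncture changes nothing. So switching tags at all bare punctures notched in T or T′ sends T to T⁺ and T′ to T′⁺. These therefore differ by a flip, and a flip between admissible quasi-triangulations is a move.

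By (F1), the seeds Σ̂_T are connected by mutations. By Step 3 they are closed under mutation.

A quasi-arc with no notch at P lies in some T, and then in T⁺. For p ∈ P, choose an arc r from p to another marked point and extend {r,r̄} to some T. Then T⁺ is mixed at p. So the cluster variables are exactly the xᵢ listed in statement 3. Together with (4), this proves statements 1 and 2.

**Step 5: the variables are distinct.** Fix an admissible T. Evaluate at the point where all qᵢ, all x_b and all x_γ (γ ∈ T) equal 1. We claim that if i is an index as in statement 3 and xᵢ = 1 at this point, then i ∈ T̂.

After conjugating horocycles, we may assume that T has no notched puncture. All edges of Δ then have lambda length 1. The universal cover develops into the Farey tessellation with its Ford horocycles; see [Pe].

* An untagged arc lifting to a geodesic between reduced fractions a/b and c/d has lambda length |ad − bc|. This positive integer is 1 only for edges of Δ.
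* The horocycle at a puncture has length equal to the valence in Δ. This is 1 only at mixed punctures. Each notch multiplies a lambda length by this number. So a tagged quasi-arc has value 1 only if it belongs to T.
* Suppose a one-sided geodesic crosses edges of Δ exactly k times. Its holonomy is conjugate to WJ, where W is a product of k matrices of the form $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its lambda length is tr(WJ), the sum of the off-diagonal entries of W, which is at least k. So the value 1 forces k = 1. The curve is then the core of a triangle glued into an M₁, so it belongs to T.

This proves the claim. If xᵢ = x_j, choose T with i ∈ T̂. The claim gives j ∈ T̂, and algebraic independence gives i = j. This proves statement 3.

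Finally, let **L** be resonant, and take T, γ, δ from Proposition 3. Then ν_δ(F_γ) = 1, so x_δ divides the denominator of F̂_γ, although {γ,δ} is not a digon pair. So mutation at γ is not as described in statement 2. ∎

## 7. Proofs of Theorem B and Corollary C

### 7.1 The class group

Let **L** be non-resonant. Write V(T) for the set of valuations of K given by the prime elements of Λ_T. Let V⁺ be the union of the V(T) over admissible T.

The next lemma expresses the fact that cluster variables are prime in an upper LP algebra. That fact is proved in general in [Da, §3]; see also [JL]. We include a proof for our case.

**Lemma 7.** *For every admissible T, we have V⁺ = V(T) ⊔ {ν_j : j ∈ T̂}.*

*Proof.* The right side is contained in V⁺. By connectedness, it suffices to show that it is unchanged by a mutation Σ′ = μ_kΣ.

We have Λ[1/F_k] = Λ′[1/F_k]. The prime F_k defines ν_k′ in Λ and defines ν_k in Λ′. It remains to show that ν_j = ν_j′ for j ≠ k.

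Put z = F_j′/x_j. Comparing coefficients of powers of x_j gives

$$D:=\Lambda'\cap\Lambda_j'=C_j'[x_j,z],\qquad D/(x_j)=\big(C_j'/(F_j')\big)[z].$$

By Lemma 5, D contains all cluster variables. By the proof of Lemma 6, ν_j is nonnegative on D. So there is a homomorphism from D/(x_j) to the residue field Frac(Λ_j/(F_j)) of ν_j, and its image generates that field.

Neither F_j nor F_j′ is an integer. So the source and target are domains of characteristic zero, both of transcendence degree trdeg_ℚ K − 1. The source is finitely generated, so the homomorphism is injective. Thus ν_j has centre (x_j) on D, as does ν_j′. The local ring of D at (x_j) is a discrete valuation ring, so ν_j = ν_j′. ∎

By Lemma 7, each cluster variable xᵢ has nonzero value under exactly one member νᵢ of V⁺, and that value is 1.

For distinct p, p′ ∈ P we have ν_p ≠ ν_{p′}. Otherwise x_p/x_{p′} would be a unit of Λ_T on which all the ν_j vanish. It would equal ±1, contrary to Theorem A(3) and the positivity of lengths.

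For admissible T, the automorphism τ_p preserves Λ_T[1/x_p], by (4) and Lemma 5. So it permutes V⁺ ∖ {ν_p}. It fixes x_{p′} for p′ ≠ p, and hence fixes ν_{p′}.

Put ν̄_p = ν_p∘τ_p. Then ν̄_p(x_p) = −1 and ν̄_p(x_{p′}) = 0. So the ν̄_p are distinct and do not belong to V⁺. Every quasi-triangulation is obtained from an admissible one by applying some of the commuting involutions τ_p. Hence, for any fixed admissible T,

$$V:=\bigcup_{\text{all }T'}V(T')=V(T)\sqcup\{\nu_j:j\in\hat T\}\sqcup\{\bar\nu_p:p\in P\}.$$

The ring U is the intersection of the valuation rings of the members of V. Since V differs from V(T) by a finite set, U is a Krull domain. By Lemma 5, every Λ_{T′} is a localisation of U. So V is exactly the set of prime divisors of U.

The ring Λ_T is factorial, and its units are the signed Laurent monomials in the xᵢ, i ∈ T̂. By Nagata's theorem, Cl(U) is therefore the free abelian group on the ν_j and ν̄_p, modulo the divisors of these xᵢ. Since ν_j(xᵢ) = δᵢⱼ, the relations eliminate exactly the ν_j. Thus

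$$\mathrm{Cl}(U)\cong\mathbb Z^{|P|}.$$

### 7.2 The equivalences

Assume (iii). Then every T is admissible and Σ̂_T = Σ_T. Theorem A gives (i), and §7.1 gives (ii).

Now suppose (iii) fails. Some T then contains γ ≠ δ whose exchange polynomials are the same binomial. If p is bare, take T mixed at p and use Proposition 2. If **L** is resonant, use Proposition 3. Since ν_δ(F_γ) = 1, we have F̂_γ ≠ F_γ = x_γ x_γ′. So (i) fails.

To see that (ii) fails, we follow the argument of [GLS]. A Laurent monomial in a cluster lies in U only if its exponents are nonnegative. Indeed, after flipping a quasi-arc, its variable becomes a prime of the new Laurent ring, while the other variables remain units.

Any factor of x_γ in U is a unit of Λ_T, hence a signed Laurent monomial. So x_γ is irreducible in U. It divides x_γ x_γ′ = x_δ x_δ′. However, x_δ/x_γ and x_δ′/x_γ are Laurent monomials with a negative exponent, in the clusters of T and of its flip at δ respectively. So x_γ divides neither x_δ nor x_δ′, and U is not factorial. This proves Theorem B. ∎

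The empty multi-lamination satisfies (iii) exactly when the surface is non-exceptional and is either unpunctured or closed with one puncture. In all cases, Lemma 4 gives a single lamination that satisfies (iii). This proves Corollary C. ∎

**Remarks.** Horocycle lengths occur as generators of the Roger–Yang skein algebra [RY], and their relation (4) to tagged arcs is used in [MW]. Theorem A makes them cluster variables. We do not identify the LP algebra generated by Σ_T when **L** is resonant.

## References

[CKQ] P. Cao, B. Keller, F. Qin, *The valuation pairing on an upper cluster algebra*, arXiv:2204.09576.

[Da] O. Daisey, *Linear Laurent phenomenon algebras are of finite type*, arXiv:2610.17441.

[DP] G. Dupont, F. Palesi, *Quasi-cluster algebras from non-orientable surfaces*, arXiv:1105.1560.

[FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008).

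[FT] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018).

[GELS] A. Garcia Elsener, P. Lampe, D. Smertnig, *Factoriality and class groups of cluster algebras*, arXiv:1712.06512.

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Factorial cluster algebras*, arXiv:1110.1199.

[JL] W. Jia, F. Li, *A ring-theoretic perspective on Laurent phenomenon algebras*, arXiv:2612.12820.

[LP] T. Lam, P. Pylyavskyy, *Laurent phenomenon algebras*, arXiv:1206.2611.

[MW] H.-B. Moon, H. Wong, *Consequences of the compatibility of skein algebra and cluster algebra on surfaces*.

[Pe] R. C. Penner, *Decorated Teichmüller Theory*, European Mathematical Society, 2012.

[Po] M. Pompili, *On class groups of upper cluster algebras*, arXiv:2312.03457.

[PS] M. Pompili, D. Smertnig, *Factoriality and class groups of upper cluster algebras and finite Laurent intersection rings: a computational approach*, arXiv:2601.07520.

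[RY] J. Roger, T. Yang, *The skein algebra of arcs and links and the decorated Teichmüller space*, J. Differential Geom. 96 (2014).

[W1] J. Wilson, *Laurent phenomenon algebras arising from surfaces*, Int. Math. Res. Not. 2018, no. 12, 3800–3833.

[W2] J. Wilson, *Laurent phenomenon algebras arising from surfaces II: Laminated surfaces*, arXiv:1802.06962.

[W3] J. Wilson, *Positivity for quasi-cluster algebras*, arXiv:1912.12789.
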